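\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hA}{\widehat{A}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A Short Proof of the Sharp Convergence Rate\\
in Parabolic Periodic Homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Geng and Shen on the $O(\e)$ rate of
homogenization in $L^2$ for parabolic systems whose coefficients are bounded,
measurable and periodic in space and time. The argument treats Dirichlet and
Neumann conditions together and uses neither dual correctors nor a two-scale
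expansion. It consists of one bilinear estimate, applied twice.
\end{abstract}

\section{Introduction}

The aim of this note is to simplify the proof of the sharp $L^2$ error estimate,
due to Geng and Shen \cite{GS}, for the operators $\partial_t+\cL_\e$, where
\[
\cL_\e=-\dv\big(A(x/\e,t/\e^2)\nabla\big),\qquad \e>0 .
\]
The unknowns take values in $\R^m$, and $A(y,s)$ is a linear map of
$\R^{m\times d}$, not necessarily symmetric, that depends measurably on
$(y,s)\in\R^{d+1}$. We suppose that, for some $\mu>0$ and a.e.\ $(y,s)$,
\begin{equation}\label{ell}
A(y,s)\xi\cdot\xi\ge\mu|\xi|^2,\qquad |A(y,s)\xi|\le\mu^{-1}|\xi|
\qquad\text{for all }\xi\in\R^{m\times d},
\end{equation}
and that
\begin{equation}\label{per}
A \text{ is 1-periodic, that is, invariant under translations by }\mathbb{Z}^{d+1}.
\end{equation}
(In \cite{GS}, $A$ is assumed bounded and the upper bound is written for its
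quadratic form. The class of coefficients is the same. We let $\mu^{-1}$ bound
the skew part as well, as the estimates there implicitly do.)

Let $\cL_0=-\dv(\hA\nabla)$ be the homogenized operator, whose definition is
recalled in Section 2. Given a bounded domain $\Omega\subset\R^d$ and
$0<T<\infty$, put $\Omega_T=\Omega\times(0,T)$. For $\e\ge0$ we consider the
initial-Dirichlet problem
\begin{equation}\label{IDP}
(\partial_t+\cL_\e)u_\e=F\ \text{ in }\Omega_T,\qquad
u_\e=g\ \text{ on }\partial\Omega\times(0,T),\qquad u_\e(\cdot,0)=h,
\end{equation}
and the initial-Neumann problem
\begin{equation}\label{INP}
(\partial_t+\cL_\e)u_\e=F\ \text{ in }\Omega_T,\qquad
\frac{\partial u_\e}{\partial\nu_\e}=g\ \text{ on }\partial\Omega\times(0,T),
\qquad u_\e(\cdot,0)=h,
\end{equation}
where $\partial/\partial\nu_\e$ is the conormal derivative for $\cL_\e$.
The data $F,g,h$ do not depend on $\e$. We prove the following two theorems.

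\begin{thm}\label{thm-D}
Let $A$ satisfy \eqref{ell} and \eqref{per}, let $\Omega$ be a bounded $C^{1,1}$
domain, and let $F\in L^2(\Omega_T)$. Let $u_\e,u_0\in L^2(0,T;H^1(\Omega))$ be
weak solutions of \eqref{IDP} for $\cL_\e$ and $\cL_0$. If
$u_0\in L^2(0,T;H^2(\Omega))$, then
\begin{equation}\label{main}
\|u_\e-u_0\|_{L^2(\Omega_T)}\le
C\e\Big\{\|u_0\|_{L^2(0,T;H^2(\Omega))}+\|F\|_{L^2(\Omega_T)}\Big\},
\end{equation}
with $C=C(d,m,\mu,T,\Omega)$.
\end{thm}

\begin{thm}\label{thm-N}
Theorem \ref{thm-D} remains true with \eqref{INP} in place of \eqref{IDP}.
\end{thm}

\begin{remark}
These statements contain Theorems 1.1 and 1.2 of \cite{GS}, where the braces in
\eqref{main} include the further term
$\sup_{\e^2<t<T}\big(\e^{-1}\int_{t-\e^2}^t\int_\Omega|\nabla u_0|^2\big)^{1/2}$.
That term is redundant by interpolation (see the proof of Lemma \ref{lem-layer}).
We claim no novelty for removing it; compare \cite{GS2}. When $g=0$ and $h=0$,
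Lemma \ref{lem-reg} turns \eqref{main} into
$\|u_\e-u_0\|_{L^2(\Omega_T)}\le C\e\|F\|_{L^2(\Omega_T)}$.
\end{remark}

For elliptic problems in bounded domains, the sharp rate under minimal
assumptions on the coefficients goes back to Griso \cite{Gr} and Suslina
\cite{Su1,Su2}, who handle the boundary layer by duality. To reach time-dependent
coefficients, Geng and Shen construct skew-symmetric dual correctors (also called
flux correctors) in $d+1$ variables. They form a smoothed two-scale expansion with
an additional term of order $\e^2$, compute and estimate its residual, and pair it
with a second such expansion for the adjoint problem. This scheme has since been
adapted to Lipschitz cylinders \cite{XZ}, higher-order systems \cite{NX}, several
scales \cite{GS2,GN,Xu}, and almost periodic and random coefficients
\cite{GSh,GX}. All proofs of the sharp rate for time-dependent coefficients that
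we know rely on flux correctors and a two-scale expansion.

Our argument runs as follows. By duality, everything reduces to estimating
\begin{equation}\label{form}
\iint_{\Omega_T}(\hA-A^\e)\nabla u_0\cdot\nabla v,
\end{equation}
where $v$ solves an adjoint problem. Because $v$ is a solution, the product rule
applied to $v$ and a corrector writes $(\hA-A^\e)^*\nabla v$ as a space-time
divergence plus a term of order $\e$ (Lemma \ref{lem-id}). After averaging over
period cells, the field under the divergence is small, by the parabolic
Poincar\'e inequality (Lemma \ref{lem-cov}). This bounds \eqref{form} by $O(\e)$
plus a contribution from a thin boundary layer (Lemma \ref{lem-main}). The bound
requires the equation for $v$ only \emph{outside} that layer. We may therefore
apply it first with a source supported in the layer, which shows that gradients of
solutions are $O(\sqrt\e)$ in $L^2$ there (Theorem \ref{thm-layer}). A second
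application gives \eqref{main}. No approximation of $u_\e$ is ever constructed, so
we do not pass through, or reprove, the global $H^1$ corrector estimates of
\cite[Section 3]{GS}.

The individual tools have a history. Lemma \ref{lem-id} is a form of Tartar's
method of oscillating test functions \cite{MT}, and its left side is, up to sign,
the homogenization commutator of \cite{DGO}. Averaging over period cells (Steklov
smoothing) was brought into the subject by Zhikov and Pastukhova \cite{ZP}.
Lemma \ref{lem-cov} is a parabolic, pointwise version of their estimate for
periodic factors of mean zero, which already replaces the flux corrector for
elliptic equations in $\R^d$; see \cite[Lemma 4.2 and Section 5.1]{Pa}. For
elliptic problems on domains, the closest work is that of Senik \cite{Se1,Se2},
who splits a resolvent identity for the first-order approximation into interior
and boundary parts. Weak norms of correctors are used in the parabolic setting in
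\cite{ABM}. Estimates like Theorem \ref{thm-layer} are known as large-scale
Rellich estimates \cite{Sh}, and are usually deduced from a two-scale expansion.
Our contribution is to work with solutions of the adjoint equation throughout.
Their equation supplies the time regularity that lets the Poincar\'e inequality
take the place of the dual correctors, and one estimate then serves for both steps.

We use no result of \cite{GS}. We take as known the existence of correctors, the
energy theory of linear parabolic problems, standard Sobolev inequalities, and the
$H^2$ estimate for elliptic systems with constant coefficients. Each is stated
where it is needed.

Finally, some notation. We write $f^\e(x,t)=f(x/\e,t/\e^2)$, and $A^*$ for the
adjoint of $A$. The operators $\nabla$ and $\dv$ act on the space variables. For
$a\in\R^m$ and $P\in\R^{m\times d}$, $aP\in\R^d$ is the vector with components
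$\sum_\alpha a^\alpha P^\alpha_i$. The norm of $L^2(\Omega_T)$ is written
$\|\cdot\|$, and $W$ is the space of functions with
\[
\|u\|_W=\|u\|_{L^2(0,T;H^2(\Omega))}+\|\partial_tu\|<\infty .
\]
Constants $C$ depend only on $d,m,\mu,T,\Omega$. In particular, they depend on
$A$ only through $\mu$.

\section{Correctors and cell averages}

Let $Y=(-\frac12,\frac12)^{d+1}$, and let $e_k$, $1\le k\le md$, be the standard
basis of $\R^{m\times d}$. The corrector $\chi_k:\R^{d+1}\to\R^m$ is the
1-periodic weak solution, of mean zero, of
$\partial_s\chi_k=\dv\big(A(e_k+\nabla\chi_k)\big)$. The homogenized matrix is
defined by $\hA e_k=\int_YA(e_k+\nabla\chi_k)$. It is classical \cite{BLP} that
$\chi_k$ exists, that $\|\chi_k\|_{L^2(Y)}+\|\nabla\chi_k\|_{L^2(Y)}\le C$, and
that $\hA\xi\cdot\xi\ge\mu|\xi|^2$ and $|\hA|\le C$. Thus
$B_k=A(e_k+\nabla\chi_k)-\hA e_k$ satisfies
\begin{equation}\label{cell}
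\partial_s\chi_k=\dv B_k,\qquad \int_Y\chi_k=0,\qquad \int_YB_k=0,\qquad
\|\chi_k\|_{L^2(Y)}+\|B_k\|_{L^2(Y)}\le C .
\end{equation}

\begin{lemma}\label{lem-id}
Let $O\subset\R^{d+1}$ be open. Suppose that $v,\nabla v,G\in L^2(O)$ and that
\begin{equation}\label{adj}
-\partial_tv-\dv\big(A^{*\e}\nabla v\big)=G
\end{equation}
in $O$. Then, in the sense of distributions in $O$,
\begin{equation}\label{id}
(\hA-A^\e)e_k\cdot\nabla v=\e\chi_k^\e\cdot G+\partial_t\big(\e\chi_k^\e\cdot v\big)
+\dv\big(\e\chi_k^\e A^{*\e}\nabla v-vB_k^\e\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $a=\e\chi_k^\e$, $P=B_k^\e$ and $R=A^{*\e}\nabla v$. Then $\partial_ta=\dv P$
and $\partial_tv=-\dv R-G$. The product rule gives
\[
\partial_t(a\cdot v)=\dv(vP-aR)-P\cdot\nabla v+R\cdot\nabla a-a\cdot G .
\]
Indeed, this holds for the space-time mollifications of $a,v,P,R,G$, which satisfy
the same two equations, and every product converges in $L^1_{\rm loc}(O)$. It
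remains to note that
\[
R\cdot\nabla a-P\cdot\nabla v=\big(A\nabla\chi_k-B_k\big)^\e\cdot\nabla v
=(\hA-A^\e)e_k\cdot\nabla v. \qedhere
\]
\end{proof}

For $z=(x,t)$ let $Q(z)=\{(x+\e y,\,t+\e^2s):(y,s)\in Y\}$, and define
\[
Sf(z)=\frac1{|Q(z)|}\iint_{Q(z)}f,\qquad Nf=\big(S(|f|^2)\big)^{1/2}.
\]
The operator $S$ is convolution with a probability density. It therefore commutes
with derivatives and preserves integrals over $\R^{d+1}$. Also
$|S(f_1f_2)|\le Nf_1\,Nf_2$. Since each $Q(z)$ is a full period cell,
\begin{equation}\label{S-per}
S(f^\e)\equiv\int_Yf,\qquad N(f^\e)\equiv\|f\|_{L^2(Y)}
\qquad\text{for 1-periodic }f .
\end{equation}
Moreover,
\begin{equation}\label{S-L2}
\|Nf\|_{L^2(\R^{d+1})}=\|f\|_{L^2(\R^{d+1})},\qquad
\e\|\nabla Sf\|_{L^2(\R^{d+1})}\le C\|f\|_{L^2(\R^{d+1})} .
\end{equation}
The second bound holds because $\e\,\partial_{x_j}Sf(z)$ is the difference of the
averages of $f$ over two opposite faces of $Q(z)$, and each of these averages is a
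convolution with a probability measure.

\begin{lemma}\label{lem-cov}
Let $f,b$ be scalar functions with $f,\nabla f,b\in L^2(Q(z))$. Suppose that
$\partial_tf=\dv p+q$ in $Q(z)$, where $p,q\in L^2(Q(z))$. Then, at the point $z$,
\[
|S(fb)-Sf\,Sb|\le C\e\,Nb\,\big\{N(\nabla f)+Np+\e Nq\big\}.
\]
\end{lemma}

\begin{proof}
By translation and scaling we may take $\e=1$ and $Q(z)=Y$. The left side is then
$|\int_Y(f-\int_Yf)\,b|$, so it is enough to prove the parabolic Poincar\'e
inequality
\[
\Big\|f-\int_Yf\Big\|_{L^2(Y)}\le
C\big\{\|\nabla f\|_{L^2(Y)}+\|p\|_{L^2(Y)}+\|q\|_{L^2(Y)}\big\}.
\]
We recall the usual argument. Fix $\theta\in C_0^\infty((-\frac12,\frac12)^d)$ with
$\int\theta=1$, and let $c(s)=\int f(y,s)\theta(y)\,dy$. The Poincar\'e inequality
in $y$ gives $\|f-c\|_{L^2(Y)}\le C\|\nabla f\|_{L^2(Y)}$. By the equation,
$c'(s)=\int(q\theta-p\cdot\nabla\theta)\,dy$, so the oscillation of $c$ is at most
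$C\{\|p\|_{L^2(Y)}+\|q\|_{L^2(Y)}\}$. Hence $f$ lies within the required distance
of a constant, and the closest constant is its mean.
\end{proof}

\section{Error estimates near the boundary}

In this section $\Omega$ need only be a bounded Lipschitz domain. Define
\[
\rho(x,t)=\min\big\{\dist(x,\partial\Omega),\sqrt t,\sqrt{T-t}\big\}
\ \text{ in }\Omega_T,\qquad \rho=0\ \text{ elsewhere},
\]
and let $\Sigma_\delta=\{z\in\Omega_T:\rho(z)\le\delta\}$. The function $\rho$ is
1-Lipschitz for the metric $\max\{|x-x'|,|t-t'|^{1/2}\}$. Consequently,
\begin{equation}\label{geom}
|\rho(z')-\rho(z)|<\sqrt d\,\e\qquad\text{for all }z'\in\overline{Q(z)} .
\end{equation}

\begin{lemma}\label{lem-layer}
If $u\in W$ and $\delta>0$, then
$\|\nabla u\|_{L^2(\Sigma_\delta)}\le C\sqrt\delta\,\|u\|_W$.
\end{lemma}

\begin{proof}
We use the standard trace and interpolation inequalities
\[
\int_{\{x\in\Omega:\,\dist(x,\partial\Omega)\le\delta\}}|f|^2
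\le C\delta\|f\|_{H^1(\Omega)}^2,\qquad
\|\nabla f\|_{L^2(\Omega)}^2\le C\|f\|_{L^2(\Omega)}\|f\|_{H^2(\Omega)} .
\]
The first, with $f=\nabla u(\cdot,t)$, takes care of the lateral part of
$\Sigma_\delta$. The rest lies in $\Omega\times I$, where $I\subset(0,T)$ and
$|I|\le2\delta^2$. Since
$\sup_t\|u(\cdot,t)\|_{L^2(\Omega)}\le C\{\|u\|+\|\partial_tu\|\}$, the second gives
\[
\int_I\int_\Omega|\nabla u|^2\le C\|u\|_W\int_I\|u(\cdot,t)\|_{H^2(\Omega)}\,dt
\le C|I|^{1/2}\|u\|_W^2\le C\delta\|u\|_W^2. \qedhere
\]
\end{proof}

We come to the bilinear estimate. It involves no boundary or initial conditions.

\begin{lemma}\label{lem-main}
Let $0<\e\le1$ and $\delta\ge\sqrt d\,\e$. Suppose that
$v\in L^2(0,T;H^1(\Omega))$ and $G\in L^2(\Omega_T)$ satisfy \eqref{adj} in
$O=\{\rho>\delta\}$. Then, for every $u\in W$,
\begin{equation}\label{bil}
\Big|\iint_{\Omega_T}(\hA-A^\e)\nabla u\cdot\nabla v\Big|\le
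C\|u\|_W\Big\{\e\|\nabla v\|+\e\|G\|
+\sqrt\delta\,\|\nabla v\|_{L^2(\Sigma_{4\delta})}\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $D=(\hA-A^\e)^*\nabla v$, so that $|D|\le C|\nabla v|$ and the component
$D_k=D\cdot e_k$ is the left side of \eqref{id}. Any function on $\Omega_T$ to
which $S$ or $N$ is applied is first extended by zero; derivatives are taken before
extending. Unmarked integrals are over $\R^{d+1}$.

Take the Lipschitz cut-off $\eta=\min\{1,(\rho/\delta-2)_+\}$. It equals $1$ on
$\{\rho\ge3\delta\}$ and satisfies $|\nabla\eta|\le\e^{-1}$ and
$|\partial_t\eta|\le\e^{-2}$. By \eqref{geom}, its support is a compact subset of
the open set $U=\{z:\overline{Q(z)}\subset O\}$. Put $\Phi=\eta\,S(\nabla u)$.
Since $S$ preserves integrals,
\[
\iint_{\Omega_T}\nabla u\cdot D
=\iint\big\{S(\nabla u\cdot D)-\Phi\cdot SD\big\}+\iint\Phi\cdot SD=I_1+I_2 .
\]
We shall estimate both terms by means of
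\begin{align*}
K&=\mathbf 1_{\{\rho\le3\delta\}}N(\nabla u)+\e N(\nabla^2u)+\e N(\partial_tu)
+\e^2|\nabla S(\partial_tu)|,\\
M&=N(\nabla v)+\e NG .
\end{align*}

The integrand of $I_1$ is
\[
(1-\eta)\,S(\nabla u\cdot D)+\eta\,\big\{S(\nabla u\cdot D)-S(\nabla u)\cdot SD\big\}.
\]
The first term is at most $C\mathbf 1_{\{\rho\le3\delta\}}N(\nabla u)N(\nabla v)$
in absolute value. For the second, note that
$\partial_t(\partial_{x_j}u)=\partial_{x_j}(\partial_tu)$. So Lemma \ref{lem-cov}
applies to each component $f$ of $\nabla u$, with $|p|\le|\partial_tu|$ and $q=0$,
and gives the bound $C\e\{N(\nabla^2u)+N(\partial_tu)\}N(\nabla v)$. Hence
$|I_1|\le C\iint KM$.

For $I_2$, we apply $S$ to \eqref{id} and obtain
\begin{equation}\label{avg}
SD_k=\e S(\chi_k^\e\cdot G)+\partial_tZ_k+\dv X_k\qquad\text{in }U,
\end{equation}
where $Z_k=\e S(\chi_k^\e\cdot v)$ and
$X_k=\e S(\chi_k^\e A^{*\e}\nabla v)-S(vB_k^\e)$. By \eqref{cell} and
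\eqref{S-per}, we have $S\chi_k^\e=0$, $SB_k^\e=0$ and $N\chi_k^\e+NB_k^\e\le C$.
Lemma \ref{lem-cov}, applied to the components of $v$ and the equation \eqref{adj},
therefore gives $|S(\chi_k^\e\cdot v)|+|S(vB_k^\e)|\le C\e M$ in $U$. The remaining
averages are bounded by the Cauchy--Schwarz inequality, and we find that
\[
|Z_k|\le C\e^2M,\qquad |X_k|\le C\e M,\qquad |S(\chi_k^\e\cdot G)|\le C\,NG
\qquad\text{in }U .
\]
In $U$ we also have $\nabla S(\nabla u)=S(\nabla^2u)$ and
$\partial_tS(\nabla u)=\nabla S(\partial_tu)$. Together with the bounds on $\eta$,
this yields
\[
\e|\nabla\Phi|+\e^2|\partial_t\Phi|\le CK .
\]
By \eqref{S-L2}, $\Phi$ is thus an $H^1(\R^{d+1})$ function with compact support in
$U$, and we may test \eqref{avg} with $\Phi\cdot e_k$. Summing over $k$, we get
\[
|I_2|\le C\iint KM+C\e\iint N(\nabla u)\,NG .
\]

It remains to integrate. If $\rho(z)\le3\delta$, then
$Q(z)\cap\Omega_T\subset\Sigma_{4\delta}$ by \eqref{geom}. Hence, by \eqref{S-L2}
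and Lemma \ref{lem-layer},
\[
\iint_{\{\rho\le3\delta\}}N(\nabla u)N(\nabla v)
\le\|\nabla u\|_{L^2(\Sigma_{4\delta})}\|\nabla v\|_{L^2(\Sigma_{4\delta})}
\le C\sqrt\delta\,\|u\|_W\|\nabla v\|_{L^2(\Sigma_{4\delta})} .
\]
Every other term in the bounds for $I_1$ and $I_2$ is at most
$C\e\|u\|_W\{\|\nabla v\|+\|G\|\}$, again by \eqref{S-L2}. This proves \eqref{bil}.
\end{proof}

We next set up the duality. Let $V=H_0^1(\Omega;\R^m)$ for problem \eqref{IDP} and
$V=H^1(\Omega;\R^m)$ for problem \eqref{INP}. Let $\mathcal V$ be the space of
$\psi\in L^2(0,T;V)$ with $\partial_t\psi\in L^2(0,T;V')$. Subtracting the weak
formulations for $u_\e$ and $u_0$, we see that $w=u_\e-u_0$ belongs to
$\mathcal V$, vanishes at $t=0$, and satisfies
\begin{equation}\label{w}
\int_0^T\langle\partial_tw,\psi\rangle+\iint_{\Omega_T}A^\e\nabla w\cdot\nabla\psi
=\iint_{\Omega_T}(\hA-A^\e)\nabla u_0\cdot\nabla\psi
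\end{equation}
for all $\psi\in L^2(0,T;V)$. Given $G\in L^2(\Omega_T;\R^m)$ and
$H\in L^2(\Omega_T;\R^{m\times d})$, the energy theory \cite[Chapter 3]{LM} provides
a unique $v\in\mathcal V$ with $v(\cdot,T)=0$ such that
\begin{equation}\label{v}
-\int_0^T\langle\partial_tv,\psi\rangle+\iint_{\Omega_T}A^\e\nabla\psi\cdot\nabla v
=\iint_{\Omega_T}(G\cdot\psi+H\cdot\nabla\psi)
\end{equation}
for all $\psi\in L^2(0,T;V)$, and
\begin{equation}\label{energy}
\|\nabla v\|\le C\{\|G\|+\|H\|\}.
\end{equation}
Take $\psi=v$ in \eqref{w} and $\psi=w$ in \eqref{v}. Since $w(\cdot,0)=0$ and
$v(\cdot,T)=0$, an integration by parts in $t$ shows that the left sides agree.
Thus
\begin{equation}\label{dual}
\iint_{\Omega_T}(G\cdot w+H\cdot\nabla w)
=\iint_{\Omega_T}(\hA-A^\e)\nabla u_0\cdot\nabla v .
\end{equation}

\begin{thm}\label{thm-layer}
Let $u_\e$ and $u_0$ solve \eqref{IDP}, or let both solve \eqref{INP}, and suppose
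that $u_0\in W$. If $0<\e\le1$ and $\delta\ge\sqrt d\,\e$, then
\[
\|\nabla(u_\e-u_0)\|_{L^2(\Sigma_\delta)}+\|\nabla u_\e\|_{L^2(\Sigma_\delta)}
\le C\sqrt\delta\,\|u_0\|_W .
\]
\end{thm}

\begin{proof}
Choose $G=0$ and $H=\mathbf 1_{\Sigma_\delta}\nabla w$ in \eqref{v}. As $H$ vanishes
in $\{\rho>\delta\}$, the function $v$ satisfies \eqref{adj} there. By \eqref{dual},
Lemma \ref{lem-main} and \eqref{energy},
\[
\|H\|^2\le C\|u_0\|_W(\e+\sqrt\delta)\|\nabla v\|\le C\sqrt\delta\,\|u_0\|_W\|H\| .
\]
This is the bound for $\nabla(u_\e-u_0)$. The bound for $\nabla u_\e$ then follows
from Lemma \ref{lem-layer}.
\end{proof}

\section{Proof of Theorems \ref{thm-D} and \ref{thm-N}}

From now on $\Omega$ is of class $C^{1,1}$. This is needed only for the following
classical fact about constant coefficients. We include the short argument, which is
the Fourier transform proof of maximal regularity in Hilbert spaces \cite{dS}.

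\begin{lemma}\label{lem-reg}
Let $u_0$ solve \eqref{IDP} or \eqref{INP} for $\cL_0$, with $F\in L^2(\Omega_T)$,
$g=0$ and $h=0$. Then $\|u_0\|_W\le C\|F\|$.
\end{lemma}

\begin{proof}
Extend $F$ by zero, continue the solution to $t>T$, and set $u_0=0$ for $t<0$. By
the energy estimate, $e^{-t}u_0\in L^2(\R;V)$. Let $\varphi(\tau)$ and $f(\tau)$ be
the Fourier transforms in $t$ of $e^{-t}u_0$ and $e^{-t}F$. Then
$(1+i\tau)\varphi+\cL_0\varphi=f$ in $V'$. Test with $\overline\varphi$, and write
$|\cdot|_2$ for the norm of $L^2(\Omega)$. The real part gives
$\mu|\nabla\varphi|_2^2\le|f|_2|\varphi|_2$. The imaginary part then gives
\[
|\tau|\,|\varphi|_2^2\le C|\nabla\varphi|_2^2+|f|_2|\varphi|_2\le C|f|_2|\varphi|_2 .
\]
By Plancherel's theorem and the energy estimate, $\|\partial_tu_0\|\le C\|F\|$.

Now recall the $H^2$ estimate in $C^{1,1}$ domains
\cite[Theorems 4.16 and 4.18]{Mc}: if $\phi\in V$, $r\in L^2(\Omega)$ and
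$\int_\Omega\hA\nabla\phi\cdot\nabla\psi=\int_\Omega r\cdot\psi$ for all
$\psi\in V$, then
$\|\phi\|_{H^2(\Omega)}\le C\{|r|_2+\|\phi\|_{H^1(\Omega)}\}$. Apply it for a.e.\
$t$, with $\phi=u_0$ and $r=F-\partial_tu_0$, and integrate in $t$.
\end{proof}

\begin{lemma}\label{lem-adj}
Let $v$ solve \eqref{v} with $H=0$. If $0<\e\le1$ and $\delta\ge\sqrt d\,\e$, then
$\|\nabla v\|_{L^2(\Sigma_\delta)}\le C\sqrt\delta\,\|G\|$.
\end{lemma}

\begin{proof}
The function $v(x,T-t)$ solves \eqref{IDP} or \eqref{INP} with $g=0$, $h=0$,
$F=G(x,T-t)$, and the coefficient $\widetilde A(y,s)=A^*(y,T\e^{-2}-s)$ in place of
$A$. This coefficient satisfies \eqref{ell} and \eqref{per} with the same $\mu$, so
the preceding results hold for it with the same constants. By Lemma \ref{lem-reg},
the solution of the corresponding homogenized problem has $W$-norm at most $C\|G\|$.
Since $\Sigma_\delta$ is invariant under $t\mapsto T-t$, the claim follows from
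Theorem \ref{thm-layer}.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{thm-D} and \ref{thm-N}]
Since $\partial_tu_0=F-\cL_0u_0$, we have
\[
\|u_0\|_W\le C\big\{\|u_0\|_{L^2(0,T;H^2(\Omega))}+\|F\|\big\}.
\]
It is therefore enough to show that $w=u_\e-u_0$ satisfies $\|w\|\le C\e\|u_0\|_W$.
Let $v$ solve \eqref{v} with $G=w$ and $H=0$. Then \eqref{dual} reads
\[
\|w\|^2=\iint_{\Omega_T}(\hA-A^\e)\nabla u_0\cdot\nabla v .
\]
If $\e>1$, the claim follows at once from \eqref{energy}. If $\e\le1$, we use
Lemma \ref{lem-main} with $\delta=\sqrt d\,\e$, and then \eqref{energy} and
Lemma \ref{lem-adj} with $4\delta$ in place of $\delta$. This gives
\[
\|w\|^2\le C\|u_0\|_W\Big\{\e\|\nabla v\|+\e\|w\|
+\sqrt\e\,\|\nabla v\|_{L^2(\Sigma_{4\delta})}\Big\}
\le C\e\|u_0\|_W\|w\| ,
\]
and both theorems are proved.
\end{proof}

\end{document}
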